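\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Prym-Tyurin varieties associated to fiber products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Salomon's theorem that the complements of
the lattice graphs yield Prym-Tyurin varieties of every exponent
$\geq 3$, each isomorphic to a product of two Jacobians. An explicit
lifting of loops takes the place of Kanev's criterion. The argument
extends to any number of factors and to arbitrary ramification.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Prym varieties that Salomon \cite[section 7]{Sa}
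attaches to the complement $\overline{L_2(n)}$ of the lattice graph.
His starting point is a covering $p:C\rightarrow\mathbb{P}^1$ of
degree $n^2$ whose unramified fibers are arranged in $n\times n$
arrays, so that each local monodromy exchanges two rows or two
columns. Sending a point to the sum of the points outside its row and
column defines an endomorphism $\gamma$ of the Jacobian $J(C)$. His
theorem says that $P_+=\ker(\gamma+n-1)_0$ is a Prym-Tyurin variety of
exponent $n$, that $C$ is the fiber product of two $n$-gonal curves
$C_1$ and $C_2$, and that $P_+\simeq J(C_1)\times J(C_2)$. The case
$n=3$ is due to Lange, Recillas and Rojas \cite{LRR}, and the
hyperelliptic analogue to Mumford \cite[p.~346]{Mu}. Carocca, Lange,
Rodr\'{\i}guez and Rojas extended the result to several factors
\cite{CLRR1} and to other groups \cite{CLRR2}.

The proofs in \cite{LRR,Sa,CLRR1,CLRR2} first obtain the polarization
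of the Prym variety from Kanev's criterion \cite{Ka}. They then
compare dimensions and polarization types to conclude that the
pull-back map $\varphi:J(C_1)\times J(C_2)\rightarrow J(C)$ is
injective. We begin with the injectivity instead. A circle separates
the branch points of $C_1$ from those of $C_2$, and therefore every
loop on $C_1$ lifts, up to homotopy, to a loop on $C$ whose image on
$C_2$ is contractible; see section \ref{embedding}. The theorem then
follows from two identities between divisors; see section
\ref{exponent}. Kanev's criterion, the trace formula for
correspondences and the Galois closure of $p$ are not needed.

\medskip

\noindent\textbf{Conventions and notations.} We work over
$\mathbb{C}$. Coverings are finite morphisms between connected smooth
projective curves. An integer also stands for multiplication by that
integer, and a subscript $0$ marks the component of the origin. An
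abelian subvariety of $J(C)$ is a \emph{Prym-Tyurin variety of
exponent $n$} for $C$ if the canonical polarization $\Theta_C$
restricts on it to $n$ times a principal polarization.

Apart from Hurwitz' formula we use three textbook facts. In the last
two, $f:X\rightarrow Y$ is a covering with norm map
$N_f:J(X)\rightarrow J(Y)$.
\begin{itemize}
\item[a)] (Riemann's Existence Theorem, \cite[Chapter III.4]{Mi}.) Let
$B\subset\mathbb{P}^1$ be finite. Every transitive action of
$\pi_1(\mathbb{P}^1\setminus B,q)$ on a finite set is the monodromy of
a covering unramified outside $B$, with fiber over $q$ labelled by
that set. The labelled covering is unique up to isomorphism.
\item[b)] We have $N_ff^*=\deg f$. If each Jacobian is identified with
its dual by the canonical polarization, then $N_f$ is the dual of
$f^*$ (cf.\ \cite[section 1]{Mu}).
\item[c)] As a group, $J(X)=H^1(X,\mathbb{R})/H^1(X,\mathbb{Z})=
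\operatorname{Hom}\bigl(H_1(X,\mathbb{Z}),\mathbb{R}/\mathbb{Z}\bigr)$,
and in these terms $f^*\chi=\chi\circ f_*$.
\end{itemize}

\section{Coverings of type $(l_1,l_2)$}
\label{coverings}

We recall the construction of \cite{Sa} and read off the fiber product
from the monodromy. Fix integers $n\geq 3$ and $l_1,l_2\geq 0$ with
$l_1+l_2\geq 1$. The graph $\overline{L_2(n)}$ has the vertices
$(i,j)$, $1\leq i,j\leq n$, two of them being adjacent when they
differ in both coordinates. The group $S_n\times S_n$ acts on it
coordinatewise.

\begin{definition}
\label{type}
Let $p:C\rightarrow\mathbb{P}^1$ be a covering of degree $n^2$ with
branch locus $B$, together with a labelling $\{y_{i,j}\}$ of the fiber
over a point $q\notin B$. It is of \emph{type} $(l_1,l_2)$ if its
monodromy group is $S_n\times S_n$ and $B=B_1\sqcup B_2$, where
$\#B_m=2(l_m+n-1)$ and the local monodromy at each point of $B_1$
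(resp.\ $B_2$) has the form $(\tau,1)$ (resp.\ $(1,\tau)$) for some
transposition $\tau$.
\end{definition}

Every Prym triple of type $(l_1,l_2)$ in the sense of
\cite[Example 7.1]{Sa} consists of such a labelled covering and the
adjacency matrix of $\overline{L_2(n)}$.

\begin{example}
Coverings of every type exist, for any disjoint sets $B_1,B_2$ of the
required sizes. Assign to the points of $B_m$, in the $m$-th factor of
$S_n\times S_n$, first $2l_m+2$ copies of $(1\;2)$ and then two
consecutive copies of each of $(1\;3),\ldots,(1\;n)$. These elements
generate $S_n\times S_n$ and have product $1$, so fact a) applies.
\end{example}

Transport along paths labels every unramified fiber of $p$, uniquely
up to $S_n\times S_n$. As this group preserves adjacency, the rule
$$
D(y_{s,t})=\sum_{i\neq s,\;j\neq t}y_{i,j}
$$
does not depend on the path. Taking the closure in $C\times C$ gives a
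correspondence $D$, and with it the endomorphism
$\gamma:[y-y']\mapsto[D(y)-D(y')]$ of $J(C)$. The Prym variety in
question is
$$
P_+=\ker(\gamma+n-1)_0\,.
$$

\begin{lemma}
\label{fiberproduct}
Let $p:C\rightarrow\mathbb{P}^1$ be of type $(l_1,l_2)$. For $m=1,2$
there is a covering $h_m:C_m\rightarrow\mathbb{P}^1$ of degree $n$,
simply branched with branch locus $B_m$, such that
$C=C_1\times_{\mathbb{P}^1}C_2$. On each unramified fiber of $p$, the
projections $f_m:C\rightarrow C_m$ are given by the two coordinates of
the labelling.
\end{lemma}

\begin{proof}
Write the monodromy representation of $p$ as $(\rho_1,\rho_2)$. Each
$\rho_m$ is transitive, so by a) it belongs to a covering $h_m$ of
degree $n$. Its local monodromy is a transposition on $B_m$ and
trivial elsewhere. At any point $(x_1,x_2)$ of the fiber product one
of the two maps, say $h_2$, is a local isomorphism, because
$B_1\cap B_2=\emptyset$. Near that point the fiber product is the
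graph of $h_2^{-1}\circ h_1$, hence smooth. Paths in
$\mathbb{P}^1\setminus B$ lift to it coordinatewise, so it has the
transitive monodromy $(\rho_1,\rho_2)$. The uniqueness in a)
identifies it with $C$, compatibly with the labellings.
\end{proof}

\section{An embedding}
\label{embedding}

We keep the notation of Lemma \ref{fiberproduct} and come to the step
which replaces Kanev's criterion.

\begin{lemma}
\label{injective}
The homomorphism
$$
\varphi:J(C_1)\times J(C_2)\longrightarrow J(C),\qquad
(\chi_1,\chi_2)\longmapsto f_1^*\chi_1+f_2^*\chi_2
$$
is injective.
\end{lemma}

\begin{proof}
Draw a simple polygonal arc through the points of $B_2$ avoiding
$B_1$, and thicken it to a closed disc $K$ which still avoids $B_1$.
The complement $U=\mathbb{P}^1\setminus K$ is an open disc over which
$h_2$ is unramified, so $h_2$ has a continuous section
$s:U\rightarrow C_2$.

Let $a\in H_1(C_1,\mathbb{Z})$. Since $h_1$ is unramified over $K$,
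the set $h_1^{-1}(K)$ is a disjoint union of $n$ closed discs. Any
loop can be moved off their centers and then pushed radially out of
them. Hence $a$ is the class of a loop $\alpha$ in $h_1^{-1}(U)$, and
$$
\tilde\alpha=(\alpha,\;s\circ h_1\circ\alpha)
$$
is a loop on $C$. Its first projection is $\alpha$. Its second
projection is contractible, because $h_1\circ\alpha$ contracts in $U$.
By c), the character $\varphi(\chi_1,\chi_2)$ therefore takes the
value $\chi_1(a)$ on $\tilde\alpha$. As $a$ was arbitrary,
$\varphi(\chi_1,\chi_2)=0$ implies $\chi_1=0$, and by symmetry
$\chi_2=0$.
\end{proof}

\noindent\textbf{Remark.} We have shown that $H_1(C,\mathbb{Z})$ maps
onto $H_1(C_1\times C_2,\mathbb{Z})$. Since $C$ is an ample divisor on
$C_1\times C_2$, this statement is an instance of the Lefschetz
hyperplane theorem. The loops $\tilde\alpha$ make an appeal to that
theorem unnecessary.

\section{Prym-Tyurin varieties of exponent $n$}
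\label{exponent}

We can now prove Salomon's result, that is, Theorem 7.3 of \cite{Sa}
together with the conclusions of Example 7.1 on which it rests there.

\begin{theorem}
\label{main}
Let $p:C\rightarrow\mathbb{P}^1$ be a covering of type $(l_1,l_2)$.
Then $C$ has genus $(n-1)^2+(l_1+l_2)n$ and is the fiber product over
$\mathbb{P}^1$ of $n$-gonal curves $C_1$ and $C_2$ of genera $l_1$ and
$l_2$. The variety $P_+$ equals $\operatorname{im}(\gamma-1)$ and is a
Prym-Tyurin variety for $C$ of exponent $n$ and dimension $l_1+l_2$.
The map $\varphi$ induces an isomorphism of principally polarized
abelian varieties
$$
J(C_1)\times J(C_2)\overset{\sim}{\longrightarrow}P_+\,.
$$
\end{theorem}

\begin{proof}
Take $C_1$ and $C_2$ from Lemma \ref{fiberproduct}. Each local
monodromy of $p$ consists of $n$ disjoint transpositions, so Hurwitz'
formula reads $2g(C_m)-2=-2n+\#B_m$ and $2g(C)-2=-2n^2+n\,\#B$. This
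gives the three genera.

Let $\psi=(N_{f_1},N_{f_2}):J(C)\rightarrow J(C_1)\times J(C_2)$. For
a point $y$ in an unramified fiber of $p$, the divisors $f_1^*f_1(y)$
and $f_2^*f_2(y)$ are the row and the column through $y$. A column
meets each row once. The row, the column and $D(y)$ together contain
$y$ twice and every other point of the fiber once. Thus
\begin{align*}
f_{1*}f_2^*f_2(y)&=h_1^*p(y)\,,\\
f_1^*f_1(y)+f_2^*f_2(y)+D(y)&=p^*p(y)+y\,.
\end{align*}
Every divisor class has a representative avoiding the fibers over $B$,
and divisors of degree zero on $\mathbb{P}^1$ are principal. So the
first identity gives $N_{f_1}f_2^*=0$, and by symmetry
$N_{f_2}f_1^*=0$. Combining this with $N_{f_m}f_m^*=n$, and treating
the second identity in the same way, we get
\begin{equation}
\label{identities}
\psi\varphi=n\,,\qquad\varphi\psi=1-\gamma\,.
\end{equation}

In particular $\psi$ is surjective, whence
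$\operatorname{im}(\gamma-1)=\operatorname{im}\varphi$. Further,
$P_+=\ker(n-\varphi\psi)_0$. This contains the connected group
$\operatorname{im}\varphi$, since $(n-\varphi\psi)\varphi=0$.
Conversely, $P_+=nP_+=\varphi\psi(P_+)\subset\operatorname{im}\varphi$.
By Lemma \ref{injective}, $\varphi$ is thus a bijective homomorphism
of complex abelian varieties from $J(C_1)\times J(C_2)$ to $P_+$,
hence an isomorphism.

Finally, by b), $\psi$ is the dual of $\varphi$ with respect to
$\Theta_C$ and the product principal polarization $\Xi$ of
$J(C_1)\times J(C_2)$. The polarization $\varphi^*\Theta_C$ therefore
corresponds to the endomorphism $\psi\varphi=n$, that is,
$\varphi^*\Theta_C\equiv n\,\Xi$.
\end{proof}

\noindent\textbf{Several factors.} Simple branching was used only to
compute genera. For the embedding and its polarization it is enough
that the branch loci be disjoint.

\begin{proposition}
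\label{several}
For $m=1,\ldots,r$ let $h_m:C_m\rightarrow\mathbb{P}^1$ be coverings
of degrees $n_m$ with pairwise disjoint branch loci $B_m$, and put
$d=n_1\cdots n_r$. Then their fiber product $C$, with projections
$f_m$, is smooth and connected. The map
$\varphi=\sum f_m^*:\prod J(C_m)\rightarrow J(C)$ is an embedding, and
$\varphi^*\Theta_C$ is the product of the polarizations
$(d/n_m)\Theta_{C_m}$. If all $n_m$ equal $n$, the image is therefore
a Prym-Tyurin variety of exponent $n^{r-1}$.
\end{proposition}

\begin{proof}
At each point of $C$ at most one $h_m$ ramifies, so $C$ is locally a
graph and hence smooth. The local monodromies at $B_m$ move only the
$m$-th coordinate, and they generate a group which is transitive on
that coordinate. Hence $C$ is connected.

Given $m$, choose a closed disc $K$ which avoids $B_m$ and contains
all other $B_j$. Each $h_j$ with $j\neq m$ has a section $s_j$ over
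$U=\mathbb{P}^1\setminus K$. As in Lemma \ref{injective}, any class in
$H_1(C_m,\mathbb{Z})$ is represented by a loop $\alpha$ over $U$.
Completing $\alpha$ by the contractible loops
$s_j\circ h_m\circ\alpha$ gives a loop on $C$ on which
$\varphi(\chi_1,\ldots,\chi_r)$ has the value $\chi_m([\alpha])$. So
$\varphi$ is injective.

For $j\neq m$ and general $x\in C_j$ we have
$f_{m*}f_j^*x=\frac{d}{n_mn_j}\,h_m^*h_j(x)$, so that
$N_{f_m}f_j^*=0$, while $N_{f_m}f_m^*=d/n_m$. Fact b) now gives the
polarization.
\end{proof}

For simple coverings of equal degree by curves of genus $\geq 2$, this
Prym-Tyurin structure is the one found in \cite[section 4]{CLRR1}.

\medskip

\noindent\textbf{Remark.} The introduction of \cite{CLRR2} (arXiv
version) asserts for $r=2$ that the type of $\varphi^*\Theta_C$ rules
out an embedding unless one degree divides the other. There is no such
obstruction, as the multipliers $d/n_m$ need not be the elementary
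divisors. For instance, the multipliers $2$ and $3$ on two elliptic
curves give the type $(1,6)$.

\medskip

\noindent\textbf{Earlier proofs.} The map $\varphi$ appears in
\cite{LRR} and \cite{Sa}, and the row and column count behind the
second equation of \eqref{identities} is taken from the proof of
\cite[Theorem 7.3]{Sa}. The first equation is a standard norm
computation, used for general fiber products by Flynn and Testa
\cite[section 2]{FT}. By itself it shows only that $\ker\varphi$
consists of $n$-torsion points. To exclude these points, \cite{LRR}
and \cite{Sa} apply Kanev's criterion directly, while
\cite{CLRR1,CLRR2} apply it through the main theorem of \cite{CLRR3}.
Lange, Recillas and Rojas single out the injectivity of $\varphi$ for
trigonal curves in the introduction of \cite{LRR}, and note that they
had found no other proof of it. Lemma \ref{injective} supplies a
direct one.

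\end{document}
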